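\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\DeclareMathOperator*{\ulim}{ulim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\KK}{\mathbb K}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}

\title{Ultra-F-regularity of Excellent Rings and Singularities of Klt Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schoutens characterized log-terminal singularities, among $\mathbb Q$-Gorenstein local rings essentially of finite type over $\mathbb C$, by the purity of maps built from ultraproducts of Frobenius. We remove the finite type hypothesis: the characterization holds for all excellent normal local $\mathbb Q$-algebras with a dualizing complex. We then remove the $\mathbb Q$-Gorenstein hypothesis: such a ring is of klt type exactly when, for each $c\neq0$, the map $x\mapsto c^{\lfloor\varepsilon\pi\rfloor}x^\pi$ is pure for some real $\varepsilon>0$, where $x\mapsto x^\pi$ is any ultra-Frobenius.

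The exponent is optimal. We construct a four-dimensional singularity, not of klt type, for which these maps are pure for every infinitesimal $\varepsilon$. We also construct an ultra-F-regular singularity whose reduction fails to be F-pure for every large prime $p\equiv2\bmod3$.
\end{abstract}

\maketitle

\section{Introduction}

Building on the work of Smith and Hara, Schoutens proved in \cite{S05} that three properties of a local domain $R$ of characteristic zero coincide: being log-terminal, being of F-regular type, and being ultra-F-regular. His theorem has two hypotheses. The ring must be essentially of finite type over a field, and it must be $\mathbb Q$-Gorenstein. In this paper we determine what becomes of the ultraproduct characterization without them.

Call $R$ \emph{admissible} if it is an excellent normal local domain which contains $\mathbb Q$ and has a dualizing complex. Complete normal local $\mathbb Q$-algebras and local rings of normal complex analytic spaces are examples. By \cite{AS}, such a ring has a faithfully flat extension $R_\infty$ which is an ultraproduct of complete local rings $R_w$ of prime characteristic, its \emph{approximations} (see \S\ref{s:hull}). These take the place of the reductions modulo $p$. An ultraproduct $\pi$ of powers of the characteristics determines an \emph{ultra-Frobenius} $R\to R_\infty\colon x\mapsto x^\pi$. The ring $R$ is \emph{ultra-F-regular} if each non-zero $c\in R$ admits a $\pi$ for which $x\mapsto cx^\pi$ is pure.

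\begin{main}\label{T:QG}
For an admissible $\mathbb Q$-Gorenstein ring $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is log-terminal;
\item almost all $R_w$ are strongly F-regular;
\item $R$ is ultra-F-regular.
\end{enumerate}
\end{main}

The implication (3)$\implies$(1) is due to Schoutens \cite{S08}. As far as I know, the converse was available only in finite type, where it comes from Hara's theorem \cite{Ha}. We deduce it from a statement with no hypothesis on the canonical class. Recall that $R$ is \emph{of klt type} if $(R,\Delta)$ is klt for some effective $\mathbb Q$-divisor $\Delta$ with $K_R+\Delta$ being $\mathbb Q$-Cartier.

\begin{main}\label{T:klt}
Let $R$ be admissible and fix an ultra-Frobenius $x\mapsto x^\pi$. The following are equivalent:
\begin{enumerate}
\item $R$ is of klt type;
\item almost all $R_w$ are strongly F-regular, and for each non-zero $c\in R$ there is a real $\varepsilon>0$ such that, for almost all $w$, the map $x\mapsto c_w^{\lfloor\varepsilon q\rfloor}x^q$ on $R_w$ splits for every power $q$ of the characteristic;
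\item for each non-zero $c\in R$ there is a real $\varepsilon>0$ such that $R\to R_\infty\colon x\mapsto c^{\lfloor\varepsilon\pi\rfloor}x^\pi$ is pure;
\item the condition in \textup{(3)} holds for one non-zero $c$ such that $R[1/c]$ is regular.
\end{enumerate}
\end{main}

The closest earlier results concern rings essentially of finite type. For these, (1)$\implies$(2) follows from Takagi's theorem \cite{Ta}. Yamaguchi \cite{Ya} extended the theorem of \cite{S05} to rings with finitely generated anti-canonical algebra, and Takagi and Yamaguchi \cite{TY} studied purity conditions like (3). Ajit and Apsley \cite{AA} characterized klt type by a uniform lower bound for the F-signatures of the reductions, which is a close relative of (1)$\iff$(2). Condition (4) is a priori much weaker than such a bound, because purity only supplies splittings modulo fixed powers of the maximal ideal (Lemma~\ref{L:pure}).

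\subsection*{Optimality}
The introduction of \cite{S05} leaves open whether ultra-F-regularity is equivalent to strongly F-regular type when $R$ is not $\mathbb Q$-Gorenstein. It is not. In fact, no exponent of smaller order than $\pi$ can be used in Theorem~\ref{T:klt}.

\begin{main}\label{T:ex}
There are normal local domains $R$ and $R'$, essentially of finite type over $\mathbb C$ and of dimensions four and six, with the following properties.
\begin{enumerate}
\item For every non-zero $c\in R$, every $\pi$, and every non-standard integer $\kappa\geq0$ with $\kappa/\pi$ infinitesimal, the map $x\mapsto c^\kappa x^\pi$ is pure. In particular, $R$ is ultra-F-regular. However, $R$ is neither of klt type nor of strongly F-regular type.
\item $R'$ is ultra-F-regular, but its reduction modulo $p$ is not F-pure for any large prime $p\equiv2\bmod3$.
\end{enumerate}
Both assertions hold for every choice of non-principal ultrafilter on the primes.
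\end{main}

Every ideal of an ultra-F-regular local ring is tightly closed in the sense of Hochster and Huneke \cite[\S3]{S05}. So (2) shows that a weakly F-regular local ring of characteristic zero need not be of weakly F-regular type, or even of F-pure type.

\subsection*{The proofs}
To pass from klt type to splittings, we use Popescu's theorem to cut out $R$ from an algebraic singularity by a regular sequence of formal power series. Takagi's theorem, applied to the ambient singularity, gives splittings along this sequence with exponents slightly below $q-1$. A differential operator raises the exponents to $q-1$, after which the splittings descend to $R_w$. The operator comes from a Taylor expansion with cleared denominators. This device is taken from \cite[\S2]{AA}, where parallel work of Luo and Polstra is also described.

For the converse, we estimate discrepancies with the Cartier operator, as in \cite{HW} and \cite{AA}. The additional step is to turn a splitting modulo $\m^N$ into true sections of $-mK_R$ for a fixed $m$.

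The examples are built on the nine-point upper cluster algebra studied in \cite{Sp} and \cite[\S5]{BMRS}. Their approximate splittings come from generating series of coloured plane partitions, familiar from Donaldson--Thomas theory \cite{Yo}.

\subsection{Remark on what remains open}
We do not decide whether strongly F-regular type implies klt type (\cite{HW}, \cite[Question 7.2]{SS}). Nor do we decide whether a ring as in Theorem~\ref{T:ex}(1) exists in dimension three.

\section{Hulls and Approximations}

\subsection{Hulls}\label{s:hull}
Let $\KK=\ulim_w\KK_w$ be an ultraproduct of characteristic zero, where $\KK_w$ is the algebraic closure of a prime field $\mathbb F_p$ with $p=p(w)$. Such fields are algebraically closed and can be taken arbitrarily large. For a finite tuple of variables $X$, put $S=\KK[[X]]$, $S_w=\KK_w[[X]]$ and $S_\infty=\ulim S_w$. By \cite{AS}, there is a faithfully flat $\KK[X]$-algebra homomorphism $S\to S_\infty$.

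Let $(R,\m)$ be admissible. Write $\widehat R=k[[X]]/I_0$, embed $k$ in $\KK$, and put
\[
I=I_0S,\qquad R^\sharp=S/I,\qquad R_\infty=S_\infty/IS_\infty.
\]
Then $R_\infty=\ulim R_w$, where $R_w$ is the quotient of $S_w$ by the components of finitely many generators of $I$. We write $c=\ulim c_w$ for $c\in R_\infty$, and use similar notation for finitely generated ideals. Our results hold for all of the choices involved. The homomorphism $R\to R^\sharp$ is regular and its closed fibre is a field, so $R^\sharp$ is again admissible.

For the local ring of a complex variety at a closed point, we also use the hull of \cite{S05}, whose approximations are localized reductions modulo $p$. Lemma~\ref{L:pure} and its proof apply to that hull as well.

\subsection{Transfer}\label{s:transfer}
For each $N$, we have $R^\sharp/\m^NR^\sharp=\ulim R_w/\m_w^N$. Hence any ideal inclusion in this finite-dimensional algebra holds in $R_w/\m_w^N$ for almost all $w$. We say that elements $z_w\in R_w$ are \emph{close to} $z\in R^\sharp$ if $\ulim z_w\equiv z\bmod\m^NR_\infty$ for all $N$. Modulo a fixed power of the maximal ideal, such elements can replace the components of $z$.

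\subsection{Splittings}
Let $q$ be a power of the characteristic of a ring $T$. An additive map $\psi$ from $T$ to a $T$-module is \emph{$q^{-1}$-linear} if $\psi(a^qx)=a\psi(x)$. An element $z$ \emph{splits at level $q$} if $\psi(z)=1$ for some $q^{-1}$-linear $\psi\colon T\to T$. If $z$ splits, so do its divisors. If $(T,\n)$ is local, the elements which do not split form an ideal containing $\n^{[q]}$.

\begin{lemma}\label{L:pure}
Let $R$ be admissible, $\pi=\ulim q_w$ and $z\in R_\infty$. The map $R\to R_\infty\colon x\mapsto zx^\pi$ is pure if and only if, for each $N$, almost all $w$ admit a $q_w^{-1}$-linear map $\psi\colon R_w\to R_w/\m_w^N$ with $\psi(z_w)=1$.
\end{lemma}

\begin{proof}
By \cite{Ho}, each $\m^N$ contains an irreducible $\m$-primary ideal, and a cyclically pure map from $R$ to an $R$-module is pure.

Suppose the map is pure. Choose an irreducible $\m$-primary $J\subset\m^N$, with socle generator $u$. For almost all $w$, the Artinian ring $R_w/J_w$ is Gorenstein with socle generator $u_w$, and $z_wu_w^{q_w}\notin J_w^{[q_w]}$. So $x\mapsto z_wx^{q_w}$ embeds $R_w/J_w$ in $R_w/J_w^{[q_w]}$. This embedding splits by self-injectivity, which gives $\psi$.

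Conversely, suppose $zu^\pi$ lies in the ideal of $R_\infty$ generated by the $\pi$-th powers of the elements of an ideal $J\subset R$, with $u\in R$. Applying $\psi$ gives $u\in J+\m^N$ for all $N$. Hence $u\in J$.
\end{proof}

\subsection{Klt Type}\label{s:klt}
Log resolutions \cite{Te}, relative Kawamata--Viehweg vanishing \cite{Mu} and Bertini's theorem \cite{LM} are available over admissible rings. Consequently the following standard facts hold, with their usual proofs.

First, a ring of klt type is Cohen--Macaulay.

Second, we have inversion of adjunction \cite[Theorem 5.50]{KM}. Suppose $T$ and $T/z$ are normal and local, $\Delta\geq0$ does not contain $\divi z$, and $K_T+\Delta$ is $\mathbb Q$-Cartier. If $(T/z,\Delta|_{\divi z})$ is klt, then so is $(T,\Delta+(1-\eta)\divi z)$ for $0<\eta\leq1$.

Third, we have the criterion of de Fernex and Hacon \cite{dFH}. Put $\fb_m=R(-mK_R)$. For a prime divisor $E$ on a resolution $Y$, with valuation $v$, put
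\[
a_m(v)=1+\ord_EK_Y-\tfrac1m v(\fb_m).
\]
Then $R$ is of klt type if and only if there is an $m$ with $a_m(v)>0$ for all $v$. This can be checked on one log resolution of $\fb_m$. Hence $R$ is of klt type if and only if $R^\sharp$ is. Note that $a_m\geq a_1$, and that $a_m(v)\geq1$ when $v$ is centred in the regular locus.

\subsection{Test Ideals}\label{s:test}
Let $T$ be a normal local ring essentially of finite type over $\KK$. Let $\Delta\geq0$ with $K_T+\Delta$ being $\mathbb Q$-Cartier, let $\fa_i$ be non-zero ideals, and let $t_i>0$ be rational. The theorem of Takagi \cite{Ta} (see also \cite{HY}) says that the multiplier ideal $\mathcal J(T,\Delta,\prod\fa_i^{t_i})$ reduces to the corresponding test ideal over a dense open set of closed points of a model. It therefore does so in almost all approximations.

We need two properties of this test ideal. For each non-zero $c$, it is contained in the ideal generated by all $\theta(c)$, where $\theta$ runs over the $q^{-1}$-linear endomorphisms of all levels $q$. If it is the unit ideal, then for arbitrarily large $q$ some element of $\prod\fa_i^{\lceil t_i(q-1)\rceil}$ splits at level $q$.

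\section{Splitting the Approximations}

We begin in prime characteristic. The first part of the next proof is Tougeron's implicit function argument \cite{To}; for the second part, compare \cite[\S2]{AA}.

\begin{lemma}\label{L:taylor}
Let $P=k[[X,z_1,\dots,z_n]]$ with $k$ of characteristic $p$, and let $T=P/\mathcal I$ be a domain. Let $F_1,\dots,F_h\in\mathcal I$ and $g\notin\mathcal I$ satisfy $g\mathcal I\subset(F_1,\dots,F_h)$. Let $\mu$ be an $h\times h$ minor of $(\partial F_i/\partial X_j)$, and let $\theta$ be a multiple of $g\mu$. Put $z=z_1\cdots z_n$, and let $e\geq0$ and $0\leq l<q$. If $\theta^{e+2nl}z^{q-1-l}$ splits at level $q$ in $T$, then $\theta^e$ splits at level $q$ in $T/(z_1,\dots,z_n)$.
\end{lemma}

\begin{proof}
Let $J$ be the square submatrix with determinant $\mu$. Take variables $\tau=(\tau_1,\dots,\tau_n)$, and variables $U$ indexed by the columns of $J$. Substitute $X_j+\theta U_j$ for the corresponding $X_j$, and $z_i+\theta^2\tau_i$ for $z_i$. By Taylor's formula, this changes the vector $F$ by
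\[
\theta JU+\theta^2Q(U,\tau),
\]
where the entries of $Q$ lie in $(\tau)+(U)^2$. The equation $U=-(\theta/\mu)\operatorname{adj}(J)Q(U,\tau)$ can be solved by iteration in $(\tau)P[[\tau]]$. We obtain a homomorphism $\Theta\colon P\to P[[\tau]]$ with
\[
\Theta(F_i)=F_i,\qquad\Theta(z_i)=z_i+\theta^2\tau_i,\qquad\Theta(f)\equiv f\bmod\theta\cdot(\tau).
\]
Thus $\Theta(g)$ is a unit times $g$, and $\Theta(\theta)=u\theta$ for a unit $u$. Since $\Theta(g)\Theta(\mathcal I)\subset(F_1,\dots,F_h)$ and $T[[\tau]]$ is a domain, $\Theta$ induces a homomorphism $T\to T[[\tau]]$.

Let $D(f)$ be the coefficient of $(\tau_1\cdots\tau_n)^l$ in $u^{-e}\Theta(f)$. Modulo $(\tau_1^q,\dots,\tau_n^q)$, the map $\Theta$ fixes all $q$-th powers. So $D\colon T\to T$ is linear over $q$-th powers. As $\binom{q-1}l=\pm1$ in $k$, we have
\[
D(\theta^ez^{q-1})=\pm\,\theta^{e+2nl}z^{q-1-l}.
\]
Composing $D$ with the given splitting yields a $q^{-1}$-linear $\psi$ with $\psi(\theta^ez^{q-1})=1$. The map $f\mapsto\psi(z^{q-1}f)$ preserves $(z_1,\dots,z_n)$, and so descends to the quotient.
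\end{proof}

\begin{proposition}\label{P:forward}
An admissible ring of klt type satisfies condition \textup{(2)} of Theorem~\ref{T:klt}.
\end{proposition}

\begin{proof}
We may assume $R=R^\sharp=S/I$. Fix $c\neq0$. Choose a klt boundary $\Delta$ and an integer $m$ with $m(K_R+\Delta)\sim0$. Then $m\Delta$ is the divisor of a homomorphism $s\colon\omega_R^{\otimes m}\to R$. Since $R$ is Cohen--Macaulay, it has a free resolution $G_\bullet$ over $S$ of length $h=\operatorname{ht}I$, and the transpose of the last matrix presents $\omega_R$.

\emph{An algebraic ambient space.} By Popescu's theorem \cite{Po}, $S$ is a filtered colimit of smooth $\KK[X]$-algebras. Choose one of them, $\mathcal A$, over which $c$, the complex $G_\bullet$ and the homomorphism $s$ are defined; this involves finitely many elements and equations. Let $\mathcal I\subset\mathcal A$ be generated by the entries of the first matrix.

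The completion of $\mathcal A$ at the preimage of $(X)$ has the form $P=\KK[[X,Z_1,\dots,Z_n]]$ with $Z_i\in\mathcal A$. Let $\n$ be its maximal ideal. The kernel of $P\to S$ is generated by the elements $z_i=Z_i-\zeta_i(X)$, where $\zeta_i\in S$ is the image of $Z_i$.

Our complex over $P$ is acyclic modulo $(z_1,\dots,z_n)$. Hence it is acyclic, and the $z_i$ form a regular sequence on $T=P/\mathcal IP$, with quotient $R$. It follows that all the rings $T/(z_1,\dots,z_j)$ are Cohen--Macaulay and normal. Their canonical modules are the restrictions of $\omega_T$. So the lift of $s$ defines a boundary $\Delta_T$ with $m(K_T+\Delta_T)\sim0$, whose successive restrictions end in $\Delta$. By construction, $(T,\Delta_T)$ is the completion of a pair essentially of finite type over $\KK$.

Choose $F_1,\dots,F_h\in\mathcal I$ whose images generate $IS_I$. Since $\mathcal IP/(z_1,\dots,z_n)\mathcal IP=I$, Nakayama's lemma and flatness provide $g\in\mathcal A$, non-zero in $R$, with $g\mathcal I\subset(F_1,\dots,F_h)$. By the Jacobian criterion, some $h\times h$ minor $\mu$ of $(\partial F_i/\partial X_j)$, computed in the coordinates $X,z_1,\dots,z_n$, is non-zero in $R$. Put $\theta=cg\mu\in P$.

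Choose a rational $0<\varepsilon<1/3$ such that $(R,\Delta+3\varepsilon\divi\theta)$ is klt, and put $\eta=\varepsilon/(4n+1)$. Applying inversion of adjunction $n$ times shows that
\[
\Bigl(T,\ \Delta_T+3\varepsilon\divi\theta+(1-\eta)\sum\divi z_i\Bigr)
\]
is klt. Choose $M$ with $M\eta\geq\dim P$, and put $\fa_0=(\theta)+\n^M$ and $\fa_i=(z_i)+\n^M$. Then $(T,\Delta_T,\fa_0^{3\varepsilon}\prod_{i\geq1}\fa_i^{1-\eta})$ is klt as well. As these ideals contain $\n^M$, the triple is algebraic, and \S\ref{s:test} applies to it.

\emph{Passage to characteristic $p$.} The composite $\mathcal A\to S\to S_\infty$ is given, for almost all $w$, by $\KK_w[X]$-algebra homomorphisms $\mathcal A_w\to S_w$. Repeating the construction with these gives $P_w$, $T_w$, $z_{i,w}$, $\mu_w$ and $\theta_w=c_wg_w\mu_w$. For almost all $w$, the ring $T_w$ is a normal domain, $g_w$ is non-zero in it, and
\[
T_w/(z_{1,w},\dots,z_{n,w})=R_w.
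\]
Modulo $\n_w^M$, the elements $z_{i,w}$ and $\theta_w$ depend on only finitely many coefficients. So together with $\n_w^M$ they generate approximations of the $\fa_i$. Fix such a $w$ for which the test ideal of the triple is trivial, and omit it from the notation for elements and ideals.

For arbitrarily large $q$, some element of $\fa_0^{\lceil3\varepsilon(q-1)\rceil}\prod_{i\geq1}\fa_i^{\lceil(1-\eta)(q-1)\rceil}$ splits at level $q$ in $T_w$. Put $j=\lceil\eta q\rceil$, so that $\n^{Mj}\subset\n^{[q]}$. Expanding the powers of the $\fa_i$, we conclude that $\theta^{e_0}(z_1\cdots z_n)^{q-1-l}$ splits, where
\[
e_0=\lceil3\varepsilon(q-1)\rceil-j,\qquad l=\lfloor\eta(q-1)\rfloor+j.
\]
By Lemma~\ref{L:taylor}, $\theta^e$ splits at level $q$ in $R_w$, with $e=e_0-2nl$. As $q\to\infty$ we have $e/q\to2\varepsilon$, so we may assume $e\geq\varepsilon q$.

In particular, $R_w$ is reduced and $\theta$ is a non-zerodivisor which splits. The Jacobian criterion shows that $R_w[1/\theta]$ is regular. Therefore $R_w$ is strongly F-regular, by \cite[Theorem 3.3]{HH}.

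Finally, let $q'\leq q$ be any power of $p$. The $(q/q')$-th power of $c^{\lfloor\varepsilon q'\rfloor}$ divides $\theta^e$. Hence $c^{\lfloor\varepsilon q'\rfloor}$ splits at level $q'$.
\end{proof}

\section{Discrepancies}

Until \S\ref{s:pf}, let $R=R^\sharp$ be a complete admissible ring of dimension $d$. Assume that $R[1/c]$ is regular and that $x\mapsto c^{\lfloor\varepsilon\pi\rfloor}x^\pi$ is pure, for some $c\neq0$ and some real $\varepsilon>0$. Fix a system of parameters $y=(y_1,\dots,y_d)$.

\begin{lemma}
The ring $R$ and almost all $R_w$ are Cohen--Macaulay of dimension $d$.
\end{lemma}

\begin{proof}
By flatness, a minimal free resolution of $R$ over $S$ gives minimal free resolutions of almost all $R_w$, compatibly with the modules $\operatorname{Ext}^i_S(R,S)$. So almost all $R_w$ have the same dimension and depth as $R$. A power of $c$ kills these Ext modules for $i>\operatorname{ht}I$. By local duality, the same power of $c_w$ kills the local cohomology of $R_w$ in degrees below $d$.

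Suppose $uy_i\in(y_1,\dots,y_{i-1})$ in $R$. In $R_w$, raise this relation to the power $q=q_w$. By \cite[\S8.1]{BH}, there is an $e$, independent of $w$, with $c_w^eu_w^q\in(y_{1,w}^q,\dots,y_{i-1,w}^q)$. We have $e\leq\varepsilon q$ for almost all $w$. So Lemma~\ref{L:pure} gives $u\in(y_1,\dots,y_{i-1})+\m^N$ for every $N$. Thus $y$ is a regular sequence.
\end{proof}

\subsection{Traces}
The ring $R$ is free over $A=\KK[[y]]$, with a basis $e_1,\dots,e_r$. Choose $b\in R$ generating the extension of fraction fields. Let $\chi$ be its characteristic polynomial and $\delta\in A$ the discriminant of $\chi$. The basis dual to $1,b,\dots,b^{r-1}$ under the trace form lies in $\delta^{-1}A[b]$. Therefore, for $f\in R[1/\delta]$ and any $A$-submodule $H\subset A[1/\delta]$,
\begin{equation}\label{eq:tr}
\Tr(fR)\subset H\quad\Longrightarrow\quad\delta f\in H\cdot A[b]\subset HR.
\end{equation}
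Choose $K_R$ so that $R(K_R)$ is $\omega=\{f:\Tr(fR)\subset A\}$. Then $\fd=\delta\omega$ is an ideal of $R$, and $\fb_m=(\delta^mR:_R\fd^m)$.

Almost all $R_w$ are free over $A_w=\KK_w[[y_w]]$, with basis $e_{i,w}$. Define $\chi_w$, $\delta_w$, $\omega_w$ and $\fd_w$ intrinsically from $A_w\subset R_w$ and $b_w$. The structure constants of this algebra and the coordinates of $b_w$ are close to those in characteristic zero. The coefficients of $\chi$, the element $\delta$, and the coordinates of the generators $\delta e_i^*$ of $\fd$ are universal polynomials in these data, where $e_i^*$ is the dual basis. So their counterparts in $R_w$ are close to them. In particular, for almost all $w$ we have $\delta_w\neq0$, the algebra $R_w[1/\delta_w]$ is \'etale over $A_w[1/\delta_w]$, and \eqref{eq:tr} holds for $R_w$.

\begin{proposition}\label{P:disc}
For every divisorial valuation $v$ over $R$ and every $m\geq1$,
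\[
a_m(v)\geq\varepsilon v(c)-\tfrac1mv(\delta).
\]
\end{proposition}

\begin{proof}
Suppose the inequality fails for a divisor $E$ on a log resolution of $\fb_m$, $c$ and $\delta$. Take a closed point of $E$ and coordinates adapted to the normal crossings divisor, the first one defining $E$. The inequality then fails for the monomial valuation with weights $(n,1,\dots,1)$ when $n$ is large. So we may assume that $v$ is centred at $\m$.

Multiplication by generators of $\fd^m$ defines a map from $R$ to a finite sum of copies of $R/\delta^mR$, with kernel $\fb_m$. The Artin--Rees lemma for this map provides an $N>v(\delta)$ such that, for $u\in R$,
\begin{equation}\label{eq:AR}
u\fd^m\subset\delta^mR+\m^N\quad\Longrightarrow\quad u\in\fb_m+\m^{v(\fb_m)}.
\end{equation}
By \S\ref{s:transfer}, the same holds in almost all $R_w$, with an approximation of $\fb_m$ on the right.

\emph{Transfer of the valuation.} Write the completed valuation ring as $L[[t]]$, where $L$ is finitely generated over $\KK$, with transcendence basis $t_2,\dots,t_d$. Put
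\[
a=1+\ord_t\det\frac{\partial(y_1,\dots,y_d)}{\partial(t,t_2,\dots,t_d)},
\]
so that $a_m(v)=a-v(\fb_m)/m$. For a large fixed $M$, the homomorphism $R/\m^M\to L[t]/t^M$ transfers to homomorphisms $R_w/\m_w^M\to L_w[t]/t^M$.

Lifting the images of the $y_i$ gives $A_w\to L_w[[t]]$. The image of $b_w$ is a root of $\chi_w$ modulo $t^M$, and $\chi_w'$ has order at most $v(\delta)$ there. Hensel's lemma yields a true root, congruent to it modulo $t^{M-v(\delta)}$. This defines a homomorphism
\[
R_w[1/\delta_w]\longrightarrow L_w((t)).
\]
Because $\delta_wR_w\subset A_w[b_w]$, it agrees on $R_w$ with the transferred map modulo $t^{M-2v(\delta)}$.

Let $v_w$ be the pullback of $\ord_t$. If $M$ is large enough, then $v_w$ is non-negative on $R_w$ and positive on $\m_w$. It takes the same values as $v$ on $c$, $\delta$ and $\fb_m$, and the Jacobian above still has order $a-1$. In particular, $y$ is a $p$-basis of $L_w((t))$. From now on we work with a general $w$, omit the subscript, and put $q=q_w$.

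\emph{From an approximate splitting to a section.} Each $f\in R[1/\delta]$ has a unique expansion $f=\sum y^\alpha f_\alpha^q$, with $\alpha\in\{0,\dots,q-1\}^d$. The trace commutes with $f\mapsto f_\alpha$. So by \eqref{eq:tr}, we have $\delta f_\alpha\in R$ when $f\in R$. Let $\Phi(f)=f_{(q-1,\dots,q-1)}$, so that $f_\alpha=\Phi(y^{q-1-\alpha}f)$.

On $L_w((t))$, the map $\Phi$ is the iterated Cartier operator relative to $dy_1\wedge\dots\wedge dy_d$. This form is a unit times $t^a\,\frac{dt}t\wedge dt_2\wedge\dots\wedge dt_d$. The Cartier operator sends forms of logarithmic order $j$ to forms of logarithmic order at least $j/q$. As $a\geq0$, we get
\begin{equation}\label{eq:cartier}
v(\Phi(f))\geq v(f)/q-a.
\end{equation}

By Lemma~\ref{L:pure}, there is a $q^{-1}$-linear $\psi\colon R\to R/(y)^NR$ with $\psi(c^{\lfloor\varepsilon q\rfloor})=1$. Lift each $\psi(y^\alpha)$ to $r_\alpha\in R$, and put $s=\sum y^{q-1-\alpha}r_\alpha^q$. Then $\Phi(sf)=\sum f_\alpha r_\alpha$. For $f\in R$, apply $\psi$ to $\delta^qf=\sum y^\alpha(\delta f_\alpha)^q$. This gives $\delta\Phi(sf)\equiv\delta\psi(f)$ modulo $(y)^NR$. With $H=A+\delta^{-1}(y)^NA$, we thus have
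\begin{equation}\label{eq:s}
\Phi(sR)\subset HR,\qquad\Phi(sc^{\lfloor\varepsilon q\rfloor})\in1+\delta^{-1}(y)^NR.
\end{equation}

For $g\in\omega$ and $f\in R$, the element $\Tr(sg^qf)_\alpha=\Tr(g\,\Phi(sy^{q-1-\alpha}f))$ lies in $H$. Hence $\Tr(sg^qR)\subset H^{[q]}$, and \eqref{eq:tr} gives $\delta sg^q\in H^{[q]}R$. Put $\sigma=(\delta s)^m$. Multiplying $m$ such relations, we find
\[
\sigma g^q\in(H^m)^{[q]}R\qquad\text{for all }g\in\omega^m.
\]
Taking $\alpha$-components yields $\delta\sigma_\alpha\,\omega^m\subset H^mR\subset R+\delta^{-m}(y)^NR$. Therefore $u=\delta\sigma_\alpha\in R$ satisfies the hypothesis of \eqref{eq:AR}, and so $v(\delta\sigma_\alpha)\geq v(\fb_m)$ for every $\alpha$. From $\sigma=\sum y^\alpha\sigma_\alpha^q$ we conclude that
\[
v(s)\geq\frac qm\bigl(v(\fb_m)-v(\delta)\bigr)-v(\delta).
\]

Since $N>v(\delta)$, the element $\Phi(sc^{\lfloor\varepsilon q\rfloor})$ has value zero by \eqref{eq:s}. Now \eqref{eq:cartier} gives
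\[
a\geq\frac{v(\fb_m)-v(\delta)}m-\frac{v(\delta)}q+\frac{\lfloor\varepsilon q\rfloor}q\,v(c).
\]
This holds for almost all $w$, hence for arbitrarily large $q$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:klt}}\label{s:pf}
Proposition~\ref{P:forward} is (1)$\implies$(2), Lemma~\ref{L:pure} gives (2)$\implies$(3), and (3)$\implies$(4) is clear.

Assume (4). By Lemma~\ref{L:pure} and \S\ref{s:klt}, we may replace $R$ by $R^\sharp$. There are constants $\eta,C>0$ such that
\[
a_m(v)\geq a_1(v)\geq\eta\,v(\delta)-C\,v(c)\qquad\text{for all }v\text{ and }m.
\]
Indeed, it suffices to check this on the finitely many relevant components of a log resolution of $\fb_1$, $c$ and $\delta$, and $a_1(v)\geq1$ whenever $v(c)=0$.

Choose $0<\beta<1$ with $(1-\beta)\varepsilon>\beta C$, and then $m>1/(\beta\eta)$. Combine the last inequality, with weight $\beta$, and Proposition~\ref{P:disc}, with weight $1-\beta$. We get
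\[
a_m(v)\geq\bigl((1-\beta)\varepsilon-\beta C\bigr)\,v(c).
\]
So $a_m(v)>0$ if $v(c)>0$. If $v(c)=0$, then $a_m(v)\geq1$. Hence $R$ is of klt type. \qed

\subsection{Proof of Theorem~\ref{T:QG}}
Proposition~\ref{P:forward} gives (1)$\implies$(2). If (2) holds and $c\neq0$, choose for almost every $w$ a level $q_w$ at which $c_w$ splits. Lemma~\ref{L:pure} then gives (3).

The implication (3)$\implies$(1) is proved in \cite{S08}. There the canonical cover of an ultra-F-regular ring is shown to be ultra-F-regular, hence pseudo-rational, and this is equivalent to $R$ being log-terminal. \qed

\section{Plane Partitions}

\subsection{The Ring}
Let $k$ be a perfect field and $V=k[t]_{(t)}$. Grade $\Lambda=V[x_0^{\pm1},x_1^{\pm1},x_2^{\pm1}]$ by total degree in the $x_i$. Indices are read modulo $3$. Put
\[
h_i=x_{i+1}^3+tx_{i+2}^3,\qquad O_i=V[x_i,x_{i+1}^{\pm1},x_{i+2}^{\pm1},h_i/x_i],\qquad O=O_0\cap O_1\cap O_2.
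\]
An element of $\Lambda$ lies in $O_i$ if and only if, for each $j>0$, its coefficient of $x_i^{-j}$ is divisible by $h_i^j$. The ring $O_i$ is a localization of the polynomial ring in $x_0,x_1,x_2,h_i/x_i$. Its canonical module is generated by
\[
\Omega=dt\wedge\frac{dx_0}{x_0}\wedge\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}.
\]

For $n\geq0$, let $C_n^{(i)}$ consist of the elements of $O_i$ of degree $n$ in which all exponents of $x_0,x_1,x_2$ are at least $-n$. Put
\[
C_n=C_n^{(0)}\cap C_n^{(1)}\cap C_n^{(2)},\qquad C=\bigoplus_{n\geq0}C_n.
\]
The ring $C$ is normal, being the intersection of $O$ with a normal monomial algebra. Since $t$ and $h_i$ are coprime, $C_n^{(i)}\cap t\Lambda=tC_n^{(i)}$. In particular, $C/t^NC$ embeds in $\Lambda/t^N\Lambda$. The module $C_1$ contains the $x_i$ and the elements
\[
\xi_i=\frac{x_{i+1}^3+tx_{i+2}^3+t^2x_i^3}{x_ix_{i+1}},
\]
because the numerator equals both $h_i+t^2x_i^3$ and $x_{i+1}^3+th_{i+1}$. It follows that $C[1/x_{i+1}x_{i+2}]=O_i$.

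\begin{lemma}\label{L:glue}
Three elements $f_i\in C_n^{(i)}$ which are congruent modulo $t^N\Lambda$ are congruent to an element of $C_n$. Moreover, $C=V[x_0,x_1,x_2,\xi_0,\xi_1,\xi_2]$.
\end{lemma}

\begin{proof}
Let $x^u$ occur in the common reduction of the $f_i$ modulo $t$. Since $h_i\equiv x_{i+1}^3$, we have $3u_i+u_{i+1}+n\geq0$ for each $i$. So $u$ lies in $n$ times the triangle whose vertices are the exponents of the monomials $x_{i+1}^2/x_i\equiv\xi_i$. The only other lattice points of this triangle are the exponents of $x_0,x_1,x_2$.

A lattice polygon has a unimodular triangulation, so $u$ is a sum of $n$ of these six points. We can therefore subtract from all three $f_i$ one form of degree $n$ in $x,\xi$ so that they become divisible by $t$. Divide by $t$ and use induction on $N$. The second assertion follows from the case $N=1$ by Nakayama's lemma.
\end{proof}

Let $R$ be the localization of $C$ at $(t)+C_+$, for $k=\mathbb C$. It is the local ring of a fourfold at a closed point. Its approximations $R_p$, in the sense of \cite{S05}, are given for large $p$ by the same construction over $\overline{\mathbb F}_p$.

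The degree argument in the next proof is the one of \cite{Sp} and \cite[\S5]{BMRS}.

\begin{lemma}\label{L:neg}
The graded ring $O$ vanishes in negative degrees. Consequently, $R$ is neither of klt type nor of strongly F-regular type.
\end{lemma}

\begin{proof}
Suppose $f\in O$ is non-zero of degree $n<0$. Let $j\geq1$ be least such that $(x_0x_1x_2)^jf$ is a polynomial. For some $i$, its restriction to $x_i=0$ is a non-zero form of degree $3j+n$ divisible by $h_i^j$. This is impossible.

Let $v$ be the divisorial valuation given by lowest degree. It is centred at $C_+$, and $\Omega$ has a simple pole along it. Take $K_R=\divi\Omega$, and suppose $\Delta\geq0$ satisfies $m(K_R+\Delta)=\divi f$. Then $f$ is regular on the three charts $\Spec O_i\cap\Spec R$. So it lies in $O$ after multiplication by a unit of $R$. The log discrepancy of $(R,\Delta)$ at $v$ is therefore $-v(f)/m\leq0$.

In characteristic $p$, let $\varphi$ be the $q^{-1}$-linear map on $k(t,x)$ which sends a monomial in $t,x$ to its $q$-th root if that is a monomial, and to zero otherwise. The Cartier operator relative to $\Omega$ is $\varphi(t^{1-q}\,\cdot\,)$. Hence every $q^{-1}$-linear endomorphism of $C$ has the form $\varphi(t^{1-q}f\,\cdot\,)$ with $f\in O$. Such a map preserves $C_+$, so $x_0$ never splits.
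\end{proof}

Although $O$ has no elements of negative degree, it has good $t$-adic substitutes for them, which we now construct.

\subsection{Coloured Partitions}
A \emph{plane partition} is a finite downward closed subset of $\mathbb N^3$; its elements are \emph{boxes}. Fix $\gamma\in\mathbb Z^3$, and put $\|\gamma\|=\sum|\gamma_j|$. Consider tuples $D$ of $r=\sum\max(\gamma_j,0)$ plane partitions, where $\max(\gamma_j,0)$ of the positions carry the \emph{shift} $j$. A box $\beta$ in a position with shift $j$ has \emph{colour} $\beta_1+\beta_2+\beta_3+j\bmod3$.

Let $|D|$ be the total number of boxes, and $d_i$ the number of colour $i$. Put
\[
M(D)=x^{-\gamma}\prod_i\bigl(t\,x_{i+2}^3/x_{i+1}^3\bigr)^{d_i}.
\]
The exponent of $t$ in $M(D)$ is $|D|$, and the exponent of $x_i$ is
\[
e_i(D)=-\gamma_i+3d_{i+1}-3d_{i-1}.
\]
Two tuples are in the same \emph{$i$-class} if they differ only in boxes of colour $i$.

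\begin{lemma}\label{L:pp}
\textup{(a)} Each $i$-class has a least member $D^-$, and its members have at most $4|D^-|+r$ boxes. The sum of the $M(D)$ over the class lies in $O_i$.

\textup{(b)} For every integer $L\geq1$, we have $|e_i(D)|\leq(3L^3+1)\|\gamma\|+9|D|/L$.
\end{lemma}

\begin{proof}
(a) Boxes of the same colour are never adjacent, so they can be added and removed independently. Thus the class consists of $D^-$ together with an arbitrary subset of the $\nu$ boxes of colour $i$ that can be added to $D^-$. Clearly $\nu\leq3|D^-|+r$. The sum over the class is $M(D^-)(h_i/x_{i+1}^3)^\nu$, so we must show that $e_i(D^-)\geq-\nu$.

A plane partition is the monomial basis of an Artinian quotient of a polynomial ring in three variables. In its free resolution, the generators of the ideal correspond to the addable boxes, and the third syzygies to the removable boxes. Its Hilbert series $H(s)$ therefore satisfies
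\[
(1-s)^3H(s)=1-\sum_{\beta\text{ addable}}s^{|\beta|}+B(s)-\sum_{\beta\text{ removable}}s^{|\beta|+3},
\]
where $B$ has non-negative coefficients and $|\beta|=\beta_1+\beta_2+\beta_3$.

Multiply by $s^j$, where $j$ is the shift, and sum over the members of $D^-$. Then reduce modulo $s^3-1$, where $(1-s)^3\equiv3s^2-3s$. No box of colour $i$ is removable from $D^-$. So the coefficient of $s^i$ gives $3d_{i+1}-3d_{i-1}\geq\max(\gamma_i,0)-\nu$, as required.

(b) Assign each box outside the cube $[0,L)^3$ to the first direction in which its coordinate is at least $L$. The boxes assigned to one direction form segments in that direction. Each segment lies in its own row, which has more than $L$ boxes, so there are at most $|D|/L$ of them. Along a segment the colours alternate cyclically. Hence $|d_{i+1}-d_{i-1}|\leq rL^3+3|D|/L$.
\end{proof}

\begin{proposition}\label{P:approx}
For all $N,B\geq1$ there is an $\varepsilon>0$ with the following property. Let $k$ have characteristic $p$, let $q$ be a power of $p$, and let $c\in C$ be non-zero and given by a polynomial of degree at most $B$ in $t,x,\xi$. For each integer $0\leq\kappa\leq\varepsilon q$, there is a $q^{-1}$-linear map $\psi\colon C\to C/t^NC$ such that $\psi(c^\kappa)$ is a unit.
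\end{proposition}

\begin{proof}
Write $c=t^ac'$ with $c'\in\Lambda\setminus t\Lambda$. Let $u$ be a vertex of the Newton polytope of $c'\bmod t$, and put $\gamma=\kappa u$ and $L=72N$. Both $a$ and the exponents in $c'$ are bounded in terms of $B$. So for $\varepsilon$ small, depending only on $N$ and $B$, we have
\[
a\kappa<q,\qquad(3L^3+3)\|\gamma\|<q/2,
\]
and all $x$-exponents in $(x^{-u}c')^\kappa$ have absolute value less than $q$.

Let $G_i$ be the sum of the $M(D)$ over all $i$-classes with $|D^-|<Nq$. By Lemma~\ref{L:pp}(a), $G_i\in O_i$. Every tuple with fewer than $Nq$ boxes occurs in each $G_i$. So the three $G_i$ are congruent modulo $t^{Nq}$, and are congruent to $x^{-\gamma}$ modulo $t$. They are homogeneous of degree $-\sum\gamma_j$. By Lemma~\ref{L:pp}, each $D$ occurring in them satisfies
\begin{equation}\label{eq:bound}
|e_j(D)|+\|\gamma\|\leq(3L^3+3)\|\gamma\|+36Nq/L<q.
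\end{equation}

Let $\varphi$ be as in the proof of Lemma~\ref{L:neg}, and define
\[
\psi_i\colon C\to\Lambda,\qquad\psi_i(f)=\varphi(t^{-a\kappa}G_if).
\]
Since $a\kappa<q$, the map $\varphi(t^{-a\kappa}\,\cdot\,)$ sends $\Lambda$ to $\Lambda$ and $t^{Nq}\Lambda$ to $t^N\Lambda$. It also preserves $O_i$: the coefficient of $x_i^{-j}$ in the image comes from the coefficient of $x_i^{-jq}$, which is divisible by $h_i^{jq}$. Thus $\psi_i(C)\subset O_i$, and the three $\psi_i$ agree modulo $t^N$.

Let $f\in C_m$. Then $\psi_i(f)$ vanishes unless $m-\sum\gamma_j=qn$ for an integer $n$, in which case it has degree $n$. Here $n\geq0$, because $\|\gamma\|<q$. By \eqref{eq:bound}, all $x$-exponents in $G_if$ exceed $-q(n+1)$. So those in $\psi_i(f)$ are at least $-n$, that is, $\psi_i(f)\in C_n^{(i)}$.

By Lemma~\ref{L:glue}, the common reduction $\psi$ of the $\psi_i$ takes values in $C/t^NC\subset\Lambda/t^N\Lambda$. Finally, modulo $t$ we have $\psi(c^\kappa)\equiv\varphi((x^{-u}c')^\kappa)$. Only the constant term survives under $\varphi$, and it is non-zero because $u$ is a vertex. So $\psi(c^\kappa)$ is a unit.
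\end{proof}

\subsection{Proof of Theorem~\ref{T:ex}(1)}
Up to a unit, $c$ is a polynomial in $t,x,\xi$, so the $c_p$ have bounded degree. Write $\kappa=\ulim\kappa_p$ and $\pi=\ulim q_p$. Given $N$, let $\varepsilon$ be as in Proposition~\ref{P:approx}. Then $\kappa_p\leq\varepsilon q_p$ for almost all $p$. Localize the resulting maps $\psi$ and apply Lemma~\ref{L:pure}. This proves purity, and the remaining assertions are Lemma~\ref{L:neg}. \qed

\section{Failure of F-purity}

Keep the notation of the previous section. Put $F=y_1^3+y_2^3+y_3^3$ and
\[
C'=C[y_1,y_2,y_3]/(F-x_0).
\]
In characteristic different from $3$, this ring is flat over $C$ with normal fibres, and so is normal. Let $R'$ be its localization at $(t,y_1,y_2,y_3)+C_+$, for $k=\mathbb C$. It has dimension six.

In characteristic $p>3$, let $\Phi$ be the $p^{-1}$-linear map on $k[y]$ which sends $(y_1y_2y_3)^{p-1}$ to $1$ and the other monomials with exponents below $p$ to zero. For a $p^{-1}$-linear map $\psi$ on $C$ or on $\Lambda$, write $\psi\otimes\Phi$ for the map $fy^\beta\mapsto\psi(f)\Phi(y^\beta)$. As in Fedder's criterion \cite{Fe}, its composite with multiplication by $(F-x_0)^{p-1}$ descends modulo $F-x_0$.

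Theorem~\ref{T:ex}(2) consists of the next two propositions.

\begin{proposition}
The ring $R'$ is ultra-F-regular.
\end{proposition}

\begin{proof}
Put $\rho=x_0x_1x_2$. The ring $R'[1/\rho]$ is a localization of $V[x_1,x_2,y]$, hence regular. Each of its primes is therefore avoided by some boundary $\Delta$. So the sum of the ideals $\mathcal J(R',\Delta)$ contains a power $\rho^j$. Let $c\in R'$ be non-zero. By \S\ref{s:test}, for almost all $p$ we can write
\begin{equation}\label{eq:test}
\rho^j=\sum_i\theta_i(c_p),
\end{equation}
where $\theta_i$ is a $q_i^{-1}$-linear endomorphism of $R'_p$.

Let $e\in\{0,1\}$ be such that $3$ divides $p-1-e$. By Proposition~\ref{P:approx}, there are integers $N_p$ tending to infinity with $p$, and $p^{-1}$-linear maps $\psi\colon C\to C/t^{N_p}C$ such that $\psi(x_0^e\rho^j)$ is a unit. The formula
\[
\psi'(f)=(\psi\otimes\Phi)\bigl((F-x_0)^{p-1}(y_1y_2y_3)^ef\bigr)
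\]
defines a $p^{-1}$-linear map $R'_p\to R'_p/t^{N_p}R'_p$.

For $f=\rho^j$, expand $(F-x_0)^{p-1}$. For reasons of degree in $y$, only the term containing $F^{p-1-e}x_0^e$ contributes. Hence
\[
\psi'(\rho^j)=\pm\frac{(p-1-e)!}{\bigl(\frac{p-1-e}3\bigr)!^{\,3}}\;\psi(x_0^e\rho^j),
\]
which is a unit. By \eqref{eq:test}, one of the maps $\psi'\circ\theta_i$ sends $c_p$ to a unit. Let $\pi$ be the ultraproduct of the levels $pq_i$ so obtained. By Lemma~\ref{L:pure}, $x\mapsto cx^\pi$ is pure.
\end{proof}

\begin{proposition}
For large $p\equiv2\bmod3$, the ring $R'_p$ is not F-pure.
\end{proposition}

\begin{proof}
Regrade so that the $x_i$ have degree $3$ and the $y_i$ have degree $1$. Let $\theta$ be a $p^{-1}$-linear endomorphism of $C'$. It extends to the three localizations $O_i[y]/(F-x_0)$, which are hypersurfaces in regular rings. On each of them, by \cite{Fe}, the $p^{-1}$-linear maps are freely generated by
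\[
\theta_0(f)=(\varphi\otimes\Phi)\bigl(t^{1-p}(F-x_0)^{p-1}f\bigr).
\]
The ring $O_i[y]/(F-x_0)$ is free over $O_i[y_2,y_3]$ with basis $1,y_1,y_1^2$. So the intersection of the three localizations is the image of $O[y]$. Hence $\theta(1)=\theta_0(f)$ for some $f\in O[y]$.

The map $\theta_0$ divides degrees by $p$. By Lemma~\ref{L:neg}, the part $f_0$ of $f$ of degree zero does not involve $y$. The polynomial $(F-x_0)^{p-1}$ has degree $3(p-1)$ in $y$, so the only $y$-monomial on which $\Phi$ could be non-zero is $(y_1y_2y_3)^{p-1}$. This monomial does not occur, since $3\nmid p-1$.

Therefore $\theta_0(f_0)=0$, and $\theta(1)$ has only terms of positive degree. So $1$ does not split in $R'_p$.
\end{proof}

\begin{thebibliography}{BMRS}

\bibitem[AA]{AA} R.~Ajit and D.~Apsley, \emph{Uniform positivity of the $F$-signature and pure descent of klt singularities}, arXiv:2611.26163.

\bibitem[AS]{AS} M.~Aschenbrenner and H.~Schoutens, \emph{Lefschetz extensions, tight closure and big Cohen--Macaulay algebras}, Israel J. Math. \textbf{161} (2007).

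\bibitem[BMRS]{BMRS} A.~Benito, G.~Muller, J.~Rajchgot and K.~E.~Smith, \emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory \textbf{9} (2015).

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[dFH]{dFH} T.~de Fernex and C.~Hacon, \emph{Singularities on normal varieties}, Compos. Math. \textbf{145} (2009).

\bibitem[Fe]{Fe} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem[Ha]{Ha} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998).

\bibitem[HW]{HW} N.~Hara and K.-i.~Watanabe, \emph{F-regular and F-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002).

\bibitem[HY]{HY} N.~Hara and K.~Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003).

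\bibitem[Ho]{Ho} M.~Hochster, \emph{Cyclic purity versus purity in excellent Noetherian rings}, Trans. Amer. Math. Soc. \textbf{231} (1977).

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LM]{LM} S.~Lyu and T.~Murayama, \emph{The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero}, arXiv:2209.08732.

\bibitem[Mu]{Mu} T.~Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, Algebr. Geom. \textbf{12} (2025).

\bibitem[Po]{Po} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986).

\bibitem[S05]{S05} H.~Schoutens, \emph{Log-terminal singularities and vanishing theorems}, arXiv:math/0303189; J. Algebraic Geom. \textbf{14} (2005).

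\bibitem[S08]{S08} H.~Schoutens, \emph{Pure subrings of regular rings are pseudo-rational}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem[SS]{SS} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[Sp]{Sp} D.~Speyer, \emph{An infinitely generated upper cluster algebra}, arXiv:1305.6867.

\bibitem[Ta]{Ta} S.~Takagi, \emph{An interpretation of multiplier ideals via tight closure}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[TY]{TY} S.~Takagi and T.~Yamaguchi, \emph{On the uniform positivity of $F$-signature under reduction modulo $p$}, arXiv:2507.16566.

\bibitem[Te]{Te} M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. \textbf{219} (2008).

\bibitem[To]{To} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem[Ya]{Ya} T.~Yamaguchi, \emph{Ultra-test ideals in rings with finitely generated anti-canonical algebras}, arXiv:2502.03816.

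\bibitem[Yo]{Yo} B.~Young, \emph{Generating functions for colored 3D Young diagrams and the Donaldson--Thomas invariants of orbifolds}, with an appendix by J.~Bryan, Duke Math. J. \textbf{152} (2010).

\end{thebibliography}

\end{document}
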